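# The Weight in Serre's Conjecture Modulo $p^m$

Claude

*Autonomous unpublished manuscript*

**Abstract:** Serre's recipe determines the least weight of an eigenform modulo $p$ from its Galois representation at $p$. We prove a recipe of this kind modulo $p^m$. Let $f$ be an eigenform modulo $p^m$ which is killed by $U_p$ and has absolutely irreducible residual representation $\bar\rho$. Its factor filtration equals $p^h(p+1)$ plus a term given by the Serre weight of $\bar\rho\otimes\chi^{-1}$, provided that $p^h\gg m^4$. Otherwise it is $O(m^4)$. The exponent $h$ is a local invariant, equal to $m-1-v_p(ab)$ when the representation at $p$ has a lift with Hodge–Tate–Sen weights $a$ and $b$. Given such a lift, we also determine all but $O(m^4)$ of the $p^{m-1}(p-1)$ entries of the theta cycle. The eigenform need not be the reduction of a classical eigenform.

**Serre weight ▪ theta cycle ▪ Sen operator**

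**MSC Primary: 11F33 ▪ MSC Secondary: 11F80**

Fix a prime $p\ge5$, a level $N$ prime to $p$, and the ring of integers $\mathcal O$ of a finite unramified extension of $\mathbb Q_p$. Let $f$ be a modular form on $\Gamma_1(N)$ over $\mathcal O/p^m$. Its *weight filtration* $\omega_{p^m}(f)$ is the least weight of a form with the same Fourier expansion. Its *factor filtration* $\widetilde\omega_{p^m}(f)$, introduced by Ahlgren, Raum and Richter [1], is the least weight of a form $g$ with $f=E_{p-1}^sg$ for some $s\ge0$. If $f\not\equiv0\pmod p$ has weight $k$, then as in [1, Lemma 1.1] we have
$$\omega_{p^m}(f)=\min\big\{k'\ge\widetilde\omega_{p^m}(f)\;:\;k'\equiv k\pmod{p^{m-1}(p-1)}\big\}.\tag{0.1}$$

By an *eigenform* we mean a cusp form $f=\sum a(n)q^n$ of weight at least $2$, with $a(1)=1$, which is an eigenvector of all $T_n$ with $p\nmid n$. It need not lift to an eigenform in characteristic zero, so this is the weak notion of [6]. We call $f$ *depleted* if $a(n)=0$ whenever $p\mid n$. The forms in the periodic part of a theta cycle are depleted. We always assume that the residual representation $\bar\rho$ of $f$ is absolutely irreducible. Then $f$ has a Galois representation $\rho\colon G_{\mathbb Q}\to\mathrm{GL}_2(\mathcal O/p^m)$, which is unchanged when we delete the terms of $f$ with $p\mid n$.

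For $m=1$, Serre [25] predicted the least weight of $\rho$ in terms of its restriction to the decomposition group $G_p$. Edixhoven [10] proved this using theta cycles. For $m>1$, Kiming, Rustom and Wiese [17] showed that the reductions of classical eigenforms occur in bounded weight, and they asked whether the weight can be predicted locally at $p$. Tsaknias and Wiese [26] ask a similar question. Exact filtrations have been found for some iterates $\theta^if$ of classical forms by Chen–Kiming [5] and Kim–Lee [16]. For $m=2$ and weight $k<p$, asymptotically half of the theta cycle is determined in [1].

Here we prove a local formula, which involves two invariants of $\rho|_{G_p}$. Let $\chi$ be the cyclotomic character, with Hodge–Tate weight $1$, and let $k(\bar\sigma)\ge2$ be Serre's weight of a representation $\bar\sigma$. Set
$$k^*(\bar\sigma):=\begin{cases}p\,k(\bar\sigma),&\text{if $\bar\sigma|_{G_p}$ has a nonzero unramified quotient;}\\ k(\bar\sigma),&\text{otherwise.}\end{cases}$$

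The second invariant is an integer $h(\rho)\ge0$, defined in general in Section 2. Suppose that $\rho|_{G_p}$ lifts to $\mathrm{GL}_2(\mathcal O)$, which is automatic if $\operatorname{Hom}_{G_p}(\bar\rho,\bar\rho\otimes\chi)=0$. If $a$ and $b$ are the Hodge–Tate–Sen weights of any such lift, then
$$h(\rho)=m-1-v_p(ab),\tag{0.2}$$
except that values below $12$, which play no role, are replaced by $0$. Our recipe is
$$\kappa(\rho):=p^{h(\rho)}(p+1)+k^*(\bar\rho\otimes\chi^{-1}).$$

**Theorem A.** *There is a constant $C=C(p,N,\mathcal O)$ such that the following holds for every $m\ge1$ and every depleted eigenform $f$ modulo $p^m$ with $\bar\rho$ absolutely irreducible.*

1. *If $p^{h(\rho)}\ge Cm^4$, then $\widetilde\omega_{p^m}(f)=\kappa(\rho)$.*
2. *If $p^{h(\rho)}<Cm^4$, then both $\widetilde\omega_{p^m}(f)$ and $\kappa(\rho)$ are at most $(p+2)Cm^4$.*

This describes the weights in which $\rho$ occurs.

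**Corollary B.** *Let $\rho$ be as in Theorem A, and let $k\ge(p+2)Cm^4$.*

1. *The representation $\rho$ arises from a depleted eigenform of level $N$ and weight $k$ if and only if $k\ge\kappa(\rho)$ and $\det\rho=\chi^{k-1}$ on the inertia group at $p$.*
2. *If $\rho$ arises from any eigenform of level $N$ and weight $k$, then $k\ge\kappa(\rho)-(p^2-1)m$.*

**Remark.**

1. The weights allowed by the determinant form a progression with difference $p^{m-1}(p-1)$. Corollary B therefore gives the exact least weight of $\rho$ among all eigenforms of level $N$, unless this progression meets one of two intervals of total length $O(m^4)$.
2. Howe [12] and Pan [20, 21] proved Gouvêa's conjecture that an overconvergent eigenform has $ab=0$. For a depleted $p$-adic eigenform over $\mathcal O$ with $ab\ne0$, Theorem A gives the exact factor filtration for all large $m$. It thus measures the failure of overconvergence.
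3. Theorem 5.2 treats all finite local coefficient rings, including ramified ones.
4. We do not compute $C$, so Theorem A gives no exact value for a specified small $m$. We also do not decide in which weights $\rho$ lifts to a classical eigenform.

Twisting by $\chi^i$ adds $i$ to both Sen weights, and this yields the theta cycle.

**Corollary C.** *Let $f$ be an eigenform modulo $p^m$ of weight $k$ with $\bar\rho$ absolutely irreducible. Suppose that $\rho|_{G_p}$ has a lift to $\mathrm{GL}_2(\mathcal O)$ with Hodge–Tate–Sen weights $a$ and $b$. For $i>m$ put*
$$h_i:=\max\big\{0,\ m-1-v_p\big((i+a)(i+b)\big)\big\}.$$
*Apart from $O(m^4)$ indices in each period, $\omega_{p^m}(\theta^if)$ is the least integer which is congruent to $k+2i$ modulo $p^{m-1}(p-1)$ and is at least*
$$p^{h_i}(p+1)+\omega_p(\theta^{i-1}f).\tag{0.3}$$
*If $p^{h_i}\ge Cm^4$, then* (0.3) *is the factor filtration of $\theta^if$.*

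**Remark.** Take $m=2$ and $\{a,b\}=\{0,k-1\}$. Then (0.3) agrees with the factor filtrations in [1, Propositions 2.1 and 2.3, Theorem 3.1(1)], but it can fail at the exceptional indices of [1]. Some lower bound on $h_i$ is therefore necessary.

As in [1], the proof expands a form in powers of $E_2$ and isolates one dominant term. A general eigenform modulo $p^m$ has no evident expansion of this kind, and its weight is typically exponential in $m$. We show that every depleted eigenform is nevertheless congruent to a sum of quasi-modular forms of weight $O(m)$. The proof makes Emerton's density argument [11] quantitative, using a finiteness theorem from the $p$-adic Langlands correspondence.

On these quasi-modular forms, $12\,\theta\,\partial/\partial E_2$ is the determinant of the Sen operator. This is an instance of the relation between infinitesimal characters and Sen weights in [9, 20], and we show that it survives reduction modulo $p^m$. Finally, we control the filtrations of forms of mixed weight by the growth of Witt vector components, in the spirit of [7, 8].

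Section 1 contains preliminaries. Sections 2, 3 and 4 treat the Sen operator, the quasi-modular lifts and the Witt vectors. The main results are proved in Section 5.

## 1 Preliminaries

Let $L$ and $\mathbb F$ be the fraction field and the residue field of $\mathcal O$. We write $v=v_p$, $E=E_{p-1}$ and $\theta=q\,d/dq$. Implied constants depend only on $p$, $N$ and $\mathcal O$.

Let $\mathrm M_k(A)$ be the module of Katz modular forms of weight $k$ on $\Gamma_1(N)$ over an $\mathcal O$-algebra $A$, and put $\mathrm M_k=\mathrm M_k(\mathcal O)$. For $k\ne1$ we have $\mathrm M_k(A)=\mathrm M_k\otimes A$. When $N\le4$, the geometric statements below are obtained by adding level structure and taking invariants under a group of order prime to $p$.

Let $A$ be a finite ring. For $0\neq f\in\mathrm M_k(A)$, let $\widetilde\omega(f)=k-s(p-1)$, where $E^s$ is the largest power of $E$ dividing $f$. For $A=\mathcal O/p^m$ this is $\widetilde\omega_{p^m}(f)$, and for $A=\mathbb F$ it is $\omega_p(f)$. For forms of the same weight we have
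$$\widetilde\omega(f+g)\le\max\{\widetilde\omega(f),\widetilde\omega(g)\},\quad\text{with equality if }\widetilde\omega(f)\ne\widetilde\omega(g).\tag{1.1}$$
The form $E_{p+1}\equiv E_2\pmod p$ vanishes at no supersingular point. Hence a nonzero form $g$ modulo $p$ satisfies
$$\omega_p(E_{p+1}^j\,g)=j(p+1)+\omega_p(g).\tag{1.2}$$

### 1.1 Katz expansions

Let $V$ be the substitution $q\mapsto q^p$, and let $\varphi$ be its composite with the Frobenius of $\mathcal O$. Write $g^{[p]}$ for the series obtained from $g$ by deleting the terms with $p\mid n$. If $g\in\mathrm M_k$, then $\varphi(g)$ and $g^{[p]}$ are modular on $\Gamma':=\Gamma_1(N)\cap\Gamma_0(p^2)$. The series
$$E_2^*:=E_2-p\,\varphi(E_2)$$
is modular of weight $2$ on $\Gamma_0(p)$.

By [14, §2.6], a $p$-adic modular form $H$ of weight $k$ with coefficients in $\mathcal O$ has an expansion
$$H=\sum_{j\ge0}b_jE^{-j},\qquad b_j\in\mathrm M_{k+j(p-1)},\tag{1.3}$$
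with two properties. If $p$ divides $H$, then it divides every $b_j$. If $H$ extends to the region $v(E)\le\eta<1$ and is bounded there by $p^c$, then $v(b_j)\ge\eta j-c$. In weight one we expand $EH$ instead.

**Lemma 1.1.** *Let $g\in\mathrm M_k$. The coefficients in* (1.3) *satisfy the following bounds.*

1. *If $H$ is modular on $\Gamma'$, then $v(b_j)\ge\eta j-c$ for some $\eta>0$ and $c$ depending on $H$.*
2. *If $H=\varphi(g)E^k-g^p$, then $v(b_j)\ge\max\{1,\,j/(p+1)\}$.*
3. *If $H=E_2^*$, then $v(b_j)\ge jp/(p+1)-1$.*
4. *If $k\ge2$ and $H=g^{[p]}$, then $v(b_j)\ge j/(p+1)-1$.*

*Proof.* We use the canonical subgroup [14, Chapter 3]. The canonical subgroup of order $p^2$ exists on some region $v(E)\le\eta$, which gives (1). The canonical subgroup of order $p$ exists for $v(E)<p/(p+1)$, and $pE_2^*$ is integral at both cusps of $X_0(p)$. This gives (3).

Let $\mathcal E$ be an elliptic curve with $\eta=v(E(\mathcal E))<1/(p+1)$. Let $\mathcal C$ be its canonical subgroup and $\omega$ a generator of its integral differentials. The value of $Vg$ at $(\mathcal E,\omega)$ is the value of $g$ at $\mathcal E/\mathcal C$, equipped with the pullback of $\omega$ under the dual isogeny. This pullback is a generator times an element of valuation $\eta$. So $V(g)E^k$ is bounded by $1$, and (2) follows because $\varphi(g)E^k\equiv g^p\pmod p$.

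The value of $g-g^{[p]}=VU_pg$ at $(\mathcal E,\omega)$ is $p^{-1}\sum g(\mathcal E',\omega')$. The sum runs over the $p$ curves with $\mathcal E'/\mathcal C'=\mathcal E/\mathcal C$, and $\omega'$ has the same pullback to this quotient as $\omega$. Each of these curves has $v(E(\mathcal E'))=\eta$, so each $\omega'$ is a generator. This gives (4). ∎

### 1.2 Quasi-modular forms and Hecke algebras

The ring of quasi-modular forms on $\Gamma'$ is a polynomial ring in $E_2$ over the ring of modular forms. We allow sums of forms of different weights, and we identify them with their Fourier expansions. Put $\delta=12\,\partial/\partial E_2$. If $g$ is modular of weight $k$, then
$$\delta\,\theta^ig=i(i+k-1)\,\theta^{i-1}g.\tag{1.4}$$
Katz [15] showed that a finite sum of $p$-adic modular forms $H_w$ of weights $w$ satisfies
$$\sum H_w\in\mathcal O[[q]]\ \Longrightarrow\ \sum z^w\langle d\rangle H_w\in\mathcal O[[q]]\qquad\big(z\in\mathbb Z_p^\times,\ d\in(\mathbb Z/N)^\times\big).\tag{1.5}$$

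Let $\mathrm S_k$ be the non-Eisenstein part of the cusp forms in $\mathrm M_k(L)$, that is, the sum of the components with absolutely irreducible residual representation. Define
$$\mathrm Q_n:=\mathcal O[[q]]\cap\sum_{k\ge2,\ i\ge0,\ k+2i\le n}\theta^i\,\mathrm S_k^{[p]}.$$
By (1.4), $\delta$ acts on $\mathrm Q_n[1/p]$. By (1.5), the operators $T_j$ with $p\nmid j$ preserve $\mathrm Q_n$. Let $\mathbb T_n$ be the $\mathcal O$-algebra which they generate.

The first coefficient of $T_jF$ is the $j$-th coefficient of $F$, and the forms in $\mathrm Q_n$ are depleted. The usual pairing therefore gives
$$\mathrm Q_n\cong\operatorname{Hom}_{\mathcal O}(\mathbb T_n,\mathcal O).\tag{1.6}$$
By [3] there is a Galois representation $\rho_n\colon G_{\mathbb Q}\to\mathrm{GL}_2(\mathbb T_n)$. Over $\overline L$ it is a sum of twists $\rho_g\otimes\chi^i$, so it is crystalline at $p$ with Hodge–Tate weights in $[0,n]$.

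The ring $\mathbb T=\varprojlim\mathbb T_n$ has finitely many maximal ideals [13]. It is Noetherian, since each local factor is topologically generated over a quotient of a Galois deformation ring by the $T_\ell$ with $\ell\mid N$. Let $\mathfrak m$ be its Jacobson radical. Depletion is injective on $\mathrm S_k$, so an eigenform $\sum a(j)q^j$ over a finite local $\mathcal O$-algebra $A$ defines a homomorphism
$$\lambda\colon\mathbb T\to A,\qquad\lambda(T_j)=a(j).$$

### 1.3 Depleted eigenforms modulo $p$

The operator $\theta$ is invertible on depleted series and preserves divisibility by $p$ in both directions. Modulo $p$ its inverse is $\theta^{p-2}$.

**Lemma 1.2.** *A depleted eigenform $g$ modulo $p$ with absolutely irreducible representation $\bar\sigma$ has $\omega_p(g)=k^*(\bar\sigma)\le p^2+p$.*

*Proof.* By [10, Theorem 4.5], $k(\bar\sigma)$ is the least weight $\ge2$ of a normalized eigenform $g_0$ for all Hecke operators which has the same eigenvalues as $g$ away from $p$. The filtration of $g_0$ is not $1$. Indeed, $T_p=U_p+\langle p\rangle V$ in weight one, so $Vg_0$ would otherwise have weight one as well. Hence $\omega_p(g_0)=k(\bar\sigma)$ and $\omega_p(Vg_0)=p\,k(\bar\sigma)$.

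We have $g=g_0-\alpha Vg_0$, where $U_pg_0=\alpha g_0$. If $\alpha\ne0$, then $\bar\sigma|_{G_p}$ has an unramified quotient by Deligne's theorem [10, Theorem 2.5]. Conversely, if there is such a quotient, then $k(\bar\sigma)\le p+1$, and $\alpha\neq0$ by Fontaine's theorem [10, Theorem 2.6]. ∎

## 2 The Sen operator modulo $p^m$

In this section we define $h(\rho)$ and relate it to $\delta$. A *lattice* is a finite free $\mathcal O$-module $\Lambda$ with a continuous action of $G_p$. Tensor products with $\mathbb C_p$ and $\mathcal O_{\mathbb C_p}$ are taken over $\mathbb Z_p$.

The Sen operator $\Theta$ is a functorial $\mathbb C_p$-linear endomorphism of $\Lambda\otimes\mathbb C_p$ which commutes with $G_p$ [23]. Its eigenvalues are the Hodge–Tate–Sen weights. We write $G_p^u$ for the ramification groups in the upper numbering.

### 2.1 Bounds in terms of ramification

**Lemma 2.1.** *If $r\ge1$ is an integer and $G_p^r$ acts trivially on $\Lambda/p\Lambda$, then $p^{r+2}\Theta$ preserves $\Lambda\otimes\mathcal O_{\mathbb C_p}$.*

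*Proof.* Let $\tau\colon G_p\to\mathrm{GL}_d(\mathbb Z_p)$ describe the action. Put $K=\mathbb Q_p(\mu_{p^{r+2}})$, and let $K'$ be its compositum with the field cut out by $\Lambda/p\Lambda$. For $u\geq r$ the groups $\operatorname{Gal}(K'/\mathbb Q_p)^u$ and $\operatorname{Gal}(K/\mathbb Q_p)^u$ have the same order. A generator $\mathfrak d$ of the different of $K'/K$ therefore satisfies
$$v(\mathfrak d)\le\int_{-1}^r\frac{du}{|\operatorname{Gal}(K/\mathbb Q_p)^u|}=\frac1{p(p-1)}.$$

Let $(x_i)$ be a basis of $\mathcal O_{K'}$ over $\mathcal O_K$, with dual basis $(y_i)$ for the trace form. Every $e\in\Lambda\otimes_{\mathbb Z_p}\mathcal O_{K'}/p$ satisfies
$$\mathfrak de=\sum_ix_i\sum_{\sigma\in\operatorname{Gal}(K'/K)}\sigma(\mathfrak dy_ie).$$
So the $G_K$-invariant vectors span a submodule which contains all multiples of $\mathfrak d$. By Nakayama's lemma, $d$ invariant vectors suffice to span it. Lift them to the columns of a matrix $Y$ over $\mathcal O_{K'}$. Then $\mathfrak dY^{-1}$ is integral, and
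$$U_\sigma:=Y^{-1}\tau(\sigma)\sigma(Y)\equiv1\pmod{p/\mathfrak d}\qquad(\sigma\in G_K).$$

We now apply Tate–Sen descent [2, Propositions 3.2.6 and 4.1.1]. Let $\gamma$ be a topological generator of $\operatorname{Gal}(K(\mu_{p^\infty})/K)$. In a basis of roots of unity, one sees that the normalized trace to $K$ has norm $1$, and that $(\gamma-1)^{-1}$ has norm at most $p^{1/(p-1)}$ on its kernel.

Since $v(p/\mathfrak d)>2/(p-1)$, descent applies over $K$ itself. It gives a matrix $M$ with $v(M-1)>1/(p-1)$ such that the cocycle $U'_\sigma=M^{-1}U_\sigma\sigma(M)$ factors through $\operatorname{Gal}(K(\mu_{p^\infty})/K)$ and has entries in $K$. By the definition of the Sen operator,
$$\Theta=YM\,\frac{\log U'_\gamma}{\log\chi(\gamma)}\,(YM)^{-1}.$$
This matrix has valuation at least $1/(p-1)-(r+2)-v(\mathfrak d)\ge-(r+2)$. ∎

**Lemma 2.2.** *Let $r\ge0$. Suppose that a finite $\mathbb F_p[G_p]$-module $X$ is an extension of two modules on which $G_p^u$ acts trivially for all $u>r$. Then $G_p^{r+2}$ acts trivially on $X$.*

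*Proof.* Let $K$ be the field cut out by the two modules, with ramification index $e$ and Herbrand function $\psi$. The group $G_K$ acts on $X$ through an abelian group killed by $p$. By local class field theory, $G_K^w$ acts trivially for $w>pe/(p-1)$. Now $G_p^{r+2}=G_K^{\psi(r+2)}$, and $\psi(r+2)\ge2e$ because $\psi$ has slope $e$ beyond $r$. ∎

### 2.2 The invariant $h(\rho)$

Let $r\ge2$ be an integer. We call a lattice *$r$-bounded* if $G_p^r$ acts trivially on $\Lambda'/p\Lambda'$ for every sublattice $\Lambda'$ of finite index. We call a finite $\mathcal O[G_p]$-module *$r$-bounded* if it is a quotient of an $r$-bounded lattice. There are three sources of examples.

- Every lattice of rank two is $2$-bounded. This follows from Lemma 2.2, since irreducible representations modulo $p$ are tamely ramified.
- Every lattice in a crystalline representation with Hodge–Tate weights in $[0,n]$ is $r$-bounded for $r>\log_pn+4$. This follows from the main theorem of Caruso and Liu [4].
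- Every finite module is $r$-bounded for some $r$, since it is a quotient of a lattice with finite Galois image.

**Lemma 2.3.** *If $X$ is a finite $r$-bounded module, then $p^{r+4}\Theta$ induces an endomorphism of $X\otimes\mathcal O_{\mathbb C_p}$. This endomorphism is independent of the chosen lattice and is functorial in $X$.*

*Proof.* For existence, apply Lemma 2.1 to the lattice and to the kernel of its map to $X$.

Now let $X_1\to X_2$ be a morphism, and let $\Lambda_i\to X_i$ be surjections from $r$-bounded lattices. The fiber product $\Lambda=\Lambda_1\times_{X_2}\Lambda_2$ is an extension of $\Lambda_1$ by a sublattice of finite index in $\Lambda_2$. By Lemmas 2.1 and 2.2, $p^{r+4}\Theta$ preserves $\Lambda\otimes\mathcal O_{\mathbb C_p}$. This proves functoriality. The case of the identity morphism proves independence. ∎

Let $A$ be a finite local $\mathcal O$-algebra, and let $\rho\colon G_p\to\mathrm{GL}_2(A)$ be $r$-bounded. By functoriality, $p^{r+4}\Theta$ is linear over $A\otimes\mathcal O_{\mathbb C_p}$. For $j\ge2r+8$ we put
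$$s_j(\rho):=p^{\,j-2r-8}\det(p^{r+4}\Theta)\in A\otimes\mathcal O_{\mathbb C_p}.$$
This element represents $p^j\det\Theta$. It does not depend on $r$, and $s_{j+1}(\rho)=p\,s_j(\rho)$.

We define $h(\rho)$ to be the largest $j$ for which $s_j(\rho)$ is defined and nonzero, and we set $h(\rho)=0$ if there is no such $j$. Suppose that $A=\mathcal O/p^m$ and that $\rho$ has a lift to $\mathcal O$ with Sen weights $a$ and $b$. Then we may take $r=2$, and $s_j(\rho)$ is the reduction of $p^jab$ for $j\geq 12$. This proves (0.2).

**Proposition 2.4.** *Let $r>\log_pn+4$ and $j\ge2r+8$ be integers. Then $p^j\theta\delta\in\mathbb T_n$, and $p^j\delta$ preserves $\mathrm Q_n$. For every homomorphism $\lambda\colon\mathbb T_n\to A$, the representation $\lambda\circ\rho_n|_{G_p}$ is $r$-bounded and*
$$\lambda(p^j\theta\delta)=s_j(\lambda\circ\rho_n).$$

*Proof.* The lattice $\mathbb T_n^2$ is $r$-bounded, and so is any finite sum of copies of it. The determinant of $p^{r+4}\Theta$ on $\mathbb T_n^2\otimes\mathcal O_{\mathbb C_p}$ is a Galois invariant element of $\mathbb T_n\otimes\mathcal O_{\mathbb C_p}$. It therefore lies in $\mathbb T_n$.

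The representations attached to $\theta^i\mathrm S_k^{[p]}$ have Hodge–Tate weights $i$ and $i+k-1$. Comparison with (1.4) shows that $\det\Theta=\theta\delta$. This proves the first claim, and the second follows by applying $\theta^{-1}$.

Finally, $A^2$ is a quotient of a sum of copies of $\mathbb T_n^2$. By Lemma 2.3, the matrix of $p^{r+4}\Theta$ on $A^2\otimes\mathcal O_{\mathbb C_p}$ is the image under $\lambda$ of its matrix over $\mathbb T_n\otimes\mathcal O_{\mathbb C_p}$. ∎

## 3 Quasi-modular lifts of small weight

In view of (1.6), the next result lifts every depleted eigenform modulo $p^m$ to a sum of quasi-modular forms of weight $O(m)$.

**Proposition 3.1.** *There is an integer $c\ge1$ such that $\ker(\mathbb T\to\mathbb T_{cm})\subseteq\mathfrak m^m$ for all $m\ge1$.*

### 3.1 Completed cohomology

Put $G=\mathrm{GL}_2(\mathbb Q_p)$, $K_0=\mathrm{GL}_2(\mathbb Z_p)$ and $K_1=1+p\,\mathrm{Mat}_2(\mathbb Z_p)$. For a smooth torsion $\mathcal O[K_0]$-module $W$, let $\mathcal H(W)$ be the non-Eisenstein part of $H^1(\Gamma_1(N),W)$. This functor is exact, since $H^2$ vanishes and $H^0$ is Eisenstein.

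Let $\mathcal F$ be the module of locally constant functions $K_0\to L/\mathcal O$, with $K_0$ acting by left translation. By Shapiro's lemma, $\mathcal H:=\mathcal H(\mathcal F)$ is the non-Eisenstein completed cohomology of the modular curves of tame level $\Gamma_1(N)$, with coefficients in $L/\mathcal O$. It is an admissible smooth representation of $G$. This action commutes with the Hecke operators, and its restriction to $K_0$ comes from right translation on $\mathcal F$.

Let $\mathcal P_D$ be the lattice of $\mathcal O$-valued functions on $K_0$ which are polynomials over $L$ of degree at most $D$ in the matrix entries. Then $\mathcal P_D[1/p]$ is a sum of copies of the representations $\operatorname{Sym}^{k-2}\otimes\det^i$ with $i\ge0$ and $k+2i\le D+2$, and each of them occurs.

The non-Eisenstein part of $H^1(\Gamma_1(N),\mathcal P_D)$ is torsion free, and its tensor product with $L/\mathcal O$ is $\mathcal H(\mathcal P_D\otimes L/\mathcal O)$. By the Eichler–Shimura isomorphism,
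$$\text{the Hecke algebra of }\ \mathcal H(\mathcal P_D\otimes L/\mathcal O)\subseteq\mathcal H\ \text{ is }\ \mathbb T_{D+2}.\tag{3.1}$$
These submodules exhaust $\mathcal H$ by Mahler's theorem. Hence $\mathbb T$ acts faithfully on $\mathcal H=\bigcup_m\mathcal H[\mathfrak m^m]$, where brackets denote the submodule killed by an ideal.

We use one result from the $p$-adic Langlands correspondence:
$$\text{the $G$-representation }\mathcal H[\mathfrak m]\text{ has finite length.}\tag{3.2}$$
Under a genericity hypothesis this is due to Emerton [11]. In general, Pan [20, Theorem 6.3.5] shows that the local pseudodeformation ring acts in the same way through the Hecke algebra and through the center of the block. Its maximal ideal therefore kills the corresponding component of $\mathcal H[\mathfrak m]$. Admissibility and [22, Theorem 1.3] then give (3.2); see also the section on Hecke eigenspaces in [22].

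Let $\mathfrak a$ be the maximal ideal of $\Omega=\mathcal O[[K_1]]$. By Lazard's theory [18], the graded ring of $\Omega$ with respect to $\mathfrak a$ is Noetherian, so $\mathfrak a$ has the Artin–Rees property. Moreover, $\Omega/\mathfrak a^d$ has length $\binom{d+4}5$. The Pontryagin dual of $\Omega$ is the module $J$ of locally constant functions $K_1\to L/\mathcal O$. It is injective among smooth torsion $\Omega$-modules.

**Lemma 3.2.** *The algebra $\mathbb T$ acts on $\mathcal H[\mathfrak a^d]$ through $\mathbb T_n$ for some $n=O(d)$.*

*Proof.* Exactness gives $\mathcal H[\mathfrak a^d]=\mathcal H(\mathcal F[\mathfrak a^d])$. By (3.1), it suffices to show that $\mathcal F[\mathfrak a^d]\subseteq\mathcal P_D\otimes L/\mathcal O$ with $D=O(d)$.

Write the elements of $K_1$ as $1+pu$. Let $B_j$ be the lattice of $\mathcal O$-valued polynomials of degree at most $j$ in the four entries of $u$. Right translation by $1+pw$ is the map $u\mapsto u+w+puw$, whose linear part is the identity modulo $p$. The quotient $B_j/B_{j-1}$ is spanned by divided powers of monomials, so $\mathfrak aB_j\subseteq B_{j-1}+pB_j$.

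It follows that $\mathfrak a^d$ kills the image of $\sum_{j<d}p^{j-d}B_j$ in $J$. This image has length
$$\sum_{j<d}(d-j)\binom{j+3}3=\binom{d+4}5,$$
so it is all of $J[\mathfrak a^d]$.

Thus a function in $\mathcal F[\mathfrak a^d]$ is given on each coset of $K_1$ by a polynomial of degree less than $d$ in the matrix entries. Its coefficients lie in $p^{-M}\mathcal O$ with $M=O(d)$. Fix an integral polynomial $e$ which is congruent modulo $p$ to the indicator function of the coset. Then
$$\sum_{j\ge M}\binom{2M-1}{j}e^j(1-e)^{2M-1-j}$$
has degree $O(d)$ and is congruent to that indicator function modulo $p^M$. Multiplying by these polynomials and summing over the cosets proves the claim. ∎

### 3.2 Generators for the Hecke torsion

**Lemma 3.3.** *The $G$-representation $\mathcal H[\mathfrak m^m]$ is generated by vectors killed by $\mathfrak a^d$, for some $d=O(m)$.*

*Proof.* Let $\pi$ be an admissible representation. We first show that there is a constant $c_\pi$ with the following property. In every exact sequence of smooth torsion $\Omega$-modules
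$$0\to\pi^{\oplus t}\to\Pi\to\Pi'\to0,$$
each $x'\in\Pi'[\mathfrak a^d]$ lifts to $\Pi[\mathfrak a^{d+c_\pi}]$.

Write $\pi$ as the kernel of a map $\partial\colon J^{\alpha}\to J^{\beta}$. The dual of the Artin–Rees lemma gives $c_\pi$ such that
$$\partial(J^\alpha)\cap J^\beta[\mathfrak a^d]\subseteq\partial\big(J^\alpha[\mathfrak a^{d+c_\pi}]\big)\qquad\text{for all }d.$$
The same constant works for $t$ copies of $\partial$. By injectivity, the inclusion of $\pi^{\oplus t}$ extends to a map $\iota\colon\Pi\to J^{\alpha t}$, and $\partial\iota$ factors through $\Pi'$.

If $x$ lifts $x'$, then $\mathfrak a^d$ kills $\partial\iota(x)$. After changing $x$ by an element of $\pi^{\oplus t}$, we may therefore assume that $\mathfrak a^{d+c_\pi}$ kills $\iota(x)$. The map $\Pi\to J^{\alpha t}\oplus\Pi'$ is injective, so this ideal also kills $x$, as required.

Now let $\pi_1,\dots,\pi_\ell$ be the composition factors in (3.2). Generators of $\mathfrak m^j$ embed $\mathcal H[\mathfrak m^{j+1}]/\mathcal H[\mathfrak m^j]$ in a finite sum of copies of $\mathcal H[\mathfrak m]$. So $\mathcal H[\mathfrak m^m]$ has a $G$-stable filtration with at most $\ell m$ steps, each of whose quotients is a finite sum of copies of some $\pi_i$.

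Each quotient is generated by its $K_1$-invariants, which are killed by $\mathfrak a$. Lift these invariants through the earlier steps, one step at a time. The resulting vectors generate $\mathcal H[\mathfrak m^m]$, and they are killed by $\mathfrak a^d$ with $d=1+\ell m\max_ic_{\pi_i}$. ∎

*Proof of Proposition 3.1.* Since $\mathbb T$ commutes with $G$, Lemmas 3.2 and 3.3 show that $\mathbb T$ acts on $\mathcal H[\mathfrak m^m]$ through $\mathbb T_n$ with $n=O(m)$. It suffices to show that the annihilator of $\mathcal H[\mathfrak m^m]$ lies in $\mathfrak m^{m-c_0}$ for a constant $c_0$ and all $m\geq c_0$.

Let $I$ be an injective hull of $\bigoplus\pi_i$ among smooth torsion $\mathcal O[G]$-modules, and put $X=\operatorname{Hom}_G(\mathcal H,I)$. Injectivity gives
$$X/\mathfrak m^mX=\operatorname{Hom}_G(\mathcal H[\mathfrak m^m],I).$$
Hence $X$ is $\mathfrak m$-adically complete, and $X/\mathfrak mX$ is finite by (3.2). So $X$ is a finitely generated $\mathbb T$-module. It is faithful, because for $t\neq0$ the representation $t\mathcal H$ contains some $\pi_i$.

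Generators of $X$ now give an embedding of $\mathbb T$ into a finite sum $X^s$. If $t$ kills $\mathcal H[\mathfrak m^m]$, then $tX\subseteq\mathfrak m^mX$. By the Artin–Rees lemma, $t\in\mathbb T\cap\mathfrak m^mX^s\subseteq\mathfrak m^{m-c_0}$. ∎

## 4 Filtrations and Witt vectors

The factor filtration is not defined for forms of mixed weight. In this section we construct a substitute.

### 4.1 Degrees of power series

Let $\mathbb K$ be the perfection of $\mathbb F((q))$. Fourier expansion embeds the function field of the Igusa curve in $\mathbb K$. The Hasse invariant has a $(p-1)$-st root $w$ on this curve, with Fourier expansion $1$ and with simple zeros at the supersingular points. The expansion of $g\in\mathrm M_k(\mathbb F)$ is that of the function $g/w^k$.

For each supersingular point, extend its valuation to a real valuation on $\mathbb K$. Let $\deg x$ be the largest pole order of $x\in\mathbb K$ for these finitely many valuations. Then
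$$\deg g=\omega_p(g)\qquad\text{for }0\neq g\in\mathrm M_k(\mathbb F).\tag{4.1}$$

There is a unique embedding of $\mathcal O[[q]]$ in the Witt ring $W(\mathbb K)$ which lifts the inclusion modulo $p$ and carries $\varphi$ to the Frobenius. For $x=\sum p^j[x_j]\in W(\mathbb K)$ put
$$d_i(x):=\max\{0,\deg x_0,\dots,\deg x_i\}.$$
This depends only on $x$ modulo $p^{i+1}$. The homogeneity of the Witt polynomials gives the standard rules (see [7])
$$\begin{aligned}d_i(x+y)&\le\max\{d_i(x),d_i(y)\},&\qquad d_{i+1}(px)&=d_i(x),\\ d_i(xy)&\le\max_{j+l=i}\big(d_j(x)+d_l(y)\big),&\qquad d_i(\varphi x)&=p\,d_i(x).\end{aligned}\tag{4.2}$$

We say that $x$ has *type* $(\alpha,\beta)$ if $d_i(x)\le\alpha+\beta i$ for all $i$. The product of elements of types $(\alpha,\beta)$ and $(\alpha',\beta)$ has type $(\alpha+\alpha',\beta)$. If $p^Dx$ has type $(\alpha,\beta)$, then $x$ has type $(\alpha+\beta D,\beta)$.

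**Lemma 4.1.** *The series $E$ and $E^{-1}$ have type $(0,2p)$, and every $g\in\mathrm M_k$ has type $(k,2p)$.*

*Proof.* We prove all the bounds on $d_i$ together by induction on $i$. The case $i=0$ is (4.1). Let $i\ge1$. Lemma 1.1(2) gives
$$\varphi(g)=E^{-k}g^p+z,$$
where $z$ is a sum of terms $p^lg'E^{-s}$. Here $l\ge1$, and $g'$ is an integral form of weight at most $pk+(p^2-1)l$. By the induction hypothesis, $d_i(z)\le pk+p^2i$.

For $g=E$ the identity reads $\varphi(E)=E+z$. Thus
$$p\,d_i(E)\le\max\{d_i(E),\ p(p-1)+p^2i\},$$
which gives $d_i(E)\le2pi$. The expansion $E^{-1}=\sum_j(1-E)^j$ gives the same bound for $E^{-1}$.

For general $g$, the class of $g^p$ modulo $p^{i+1}$ depends only on $g$ modulo $p^i$. So the induction hypothesis and the bound for $E^{-1}$ give $d_i(E^{-k}g^p)\le pk+2pi$. Hence $p\,d_i(g)\le pk+p^2i$. ∎

**Lemma 4.2.** *Suppose that $z\in\mathrm M_k(\mathcal O/p^m)$ has $d_i(z)\le\alpha+2pi$ for all $i<m$, where $\alpha\ge p$. Then $\widetilde\omega(z)\le\alpha+2p(m-1)$.*

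*Proof.* We may increase $k$ by a multiple of $p^{m-1}(p-1)$, so assume that $k>\alpha$. By (4.1), $z$ is congruent modulo $p$ to $E^sg$, where $g\in\mathrm M_{k-s(p-1)}$ has weight at most $\alpha$. The assumption $\alpha\ge p$ lets us avoid lifting from weight one.

Write $z-E^sg=pz'$ with $z'\in\mathrm M_k(\mathcal O/p^{m-1})$. Lemma 4.1 gives $d_i(z')\le\alpha+2p+2pi$ for $i<m-1$. The claim follows from (1.1) by induction on $m$. ∎

**Lemma 4.3.** *A modular form on $\Gamma'$ of weight at most $n$ with coefficients in $\mathcal O$ has type $(O(n^2),O(1))$.*

*Proof.* The graded algebra of forms on $\Gamma'$ is generated by finitely many forms with coefficients in $\mathbb Z$. By Lemmas 1.1(1) and 4.1, these have type $(O(1),O(1))$. So their monomials of weight at most $n$ have type $(O(n),O(1))$.

In the given weight, choose a basis of $O(n)$ monomials. By the valence formula, the matrix of their first $O(n)$ coefficients has a nonzero maximal minor. Cauchy's inequality on $|q|=1/2$ bounds its entries by $e^{O(n)}$, so this minor is an integer of size at most $e^{O(n^2)}$. Its $p$-adic valuation is therefore $O(n^2)$.

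By Cramer's rule, a form with coefficients in $\mathcal O$ becomes an $\mathcal O$-linear combination of the monomials after multiplication by $p^{O(n^2)}$. ∎

### 4.2 The weight-2 Eisenstein series

We use Serre's expansion $E_2=\sum_{j\ge0}p^j\varphi^j(E_2^*)$ from [24]. The next lemma isolates its dominant term. Related estimates appear in [5] and [19].

**Lemma 4.4.** *For $i\ge0$ we have $d_i\big(E_2-p^iE_{p+1}^{p^i}\big)\le4p^i$ and $d_i(E_2)\le(p+1)p^i$.*

*Proof.* By Lemma 1.1(3), a coefficient $b_j$ of $E_2^*$ with valuation $l$ has weight at most $2+p(l+1)$. So $E_2^*$ has type $(p+2,2p)$ by Lemma 4.1.

The term $j=i$ in Serre's expansion is congruent to $p^iE_{p+1}^{p^i}$ modulo $p^{i+1}$. For $1\le l\le i$, the term $j=i-l$ has
$$d_i\le p^{i-l}(p+2+2pl)\le4p^i.$$
This proves the first bound. The second follows from (4.1). ∎

## 5 Filtrations of eigenforms

Fix $m\ge1$. Let $n=cm$ with $c$ as in Proposition 3.1, and let $r$ be the least integer greater than $\log_pn+4$. Put $R=2r+10$. Then $p^R=O(m^2)$, and Proposition 2.4 gives
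$$p^{R-2}\delta\,\mathrm Q_n\subseteq\mathrm Q_n.\tag{5.1}$$

### 5.1 Expansion about a truncation of $E_2$

We split Serre's expansion as
$$E_2=P+p^Ry,\qquad P:=\sum_{j<R}p^j\varphi^j(E_2^*),\qquad y:=\varphi^R(E_2).$$
Since $E_2^*$ has type $(p+2,2p)$, the series $P$ has type $(2p^R,2p^R)$. Lemma 4.4 gives
$$d_i\big(y-p^iE_{p+1}^{p^{R+i}}\big)\le4p^{R+i},\qquad d_i(y)\le(p+1)p^{R+i}.\tag{5.2}$$
For a quasi-modular form $F$, let $F^P$ be the series obtained by substituting $P$ for $E_2$.

**Lemma 5.1.** *If $F\in\mathrm Q_n$, then $F^P$ has coefficients in $\mathcal O$, and*
$$F^P\equiv F\pmod p,\qquad d_{m-1}(F^P)=O(m^4).$$

*Proof.* Taylor's formula gives
$$F^P=\sum_{j\geq0}\frac{(-p^Ry)^j}{12^j\,j!}\,\delta^jF.$$
By (5.1), the terms with $j\ge1$ are divisible by $p$. This proves integrality and the congruence.

Write $F=\sum_{j\le n}H_jE_2^j$, where each $H_j$ is a sum of modular forms on $\Gamma'$ of weights at most $n$. Then
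$$H_j=\sum_{l\le n-j}\frac{(-E_2)^l\,\delta^{j+l}F}{12^{j+l}\,j!\,l!},$$
so $p^{nR}H_j$ is integral by (5.1).

We separate the weights in $H_j$ by Lagrange interpolation in the operator (1.5) with $z=1+p$ and $d=1$. We have $v(z^w-z^{w'})=1+v(w-w')$, so this introduces a denominator dividing $p^{2n}$.

Thus $p^{nR+2n}F^P$ is a sum of products $HP^j$ with $j\le n$ and with $H$ as in Lemma 4.3. It has type $(O(m^3),O(m^2))$. Since $nR+2n=O(m^2)$, the series $F^P$ has type $(O(m^4),O(m^2))$. ∎

### 5.2 The dominant term

**Theorem 5.2.** *There is a constant $C=C(p,N,\mathcal O)$ with the following property. Let $A$ be a finite local $\mathcal O$-algebra whose maximal ideal satisfies $\mathfrak m_A^m=0$. Let $f\in\mathrm M_k(A)$ be a depleted eigenform whose representation $\rho$ is residually absolutely irreducible, and put $h=h(\rho)$.*

1. *If $p^h\ge Cm^4$, then $s_h(\rho)$ is a nonzero element of $A$ killed by $p$, and*
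$$\widetilde\omega(f)=p^h(p+1)+\widetilde\omega\big(s_h(\rho)\,\theta^{-1}f\big).$$
2. *If $p^h<Cm^4$, then $\widetilde\omega(f)\le(p+2)Cm^4$.*

*Proof.* The homomorphism $\lambda$ attached to $f$ kills $\mathfrak m^m$. By Proposition 3.1 it factors through $\mathbb T_n$, and $\rho\cong\lambda\circ\rho_n$. Proposition 2.4 gives
$$s_j(\rho)=\lambda(p^j\theta\delta)\in A\qquad\text{for }j\ge R.$$
Since $p^mA=0$, this vanishes for $j\ge R+m$. Put $h'=\max\{h,R\}$ and $t=h'-R$. Then $0\le t\le m-1$ and $s_{h'+1}(\rho)=0$.

Let $\iota\colon A\to\mathcal O/p^m$ be an $\mathcal O$-linear map, which we apply to Fourier coefficients. Decomposing $A$ into cyclic $\mathcal O$-modules shows that
$$\widetilde\omega(f)=\max_\iota\widetilde\omega(\iota f),\tag{5.3}$$
and the same holds for any form over $A$.

Since $p\,s_{h'}(\rho)=0$, we can write
$$\iota\big(s_{h'}(\rho)\,\theta^{-1}f\big)=p^{m-1}g_\iota.$$
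Here $g_\iota$ is obtained by applying $\theta^{p-2}$ to a form of weight $k$ modulo $p$. It is therefore a modular form modulo $p$, of weight congruent to $k-2$ modulo $p-1$.

Lift $\iota\circ\lambda$ to a linear map $\mathbb T_n\to\mathcal O$. By (1.6), this gives $F\in\mathrm Q_n$ such that
$$TF\equiv\iota\big(\lambda(T)f\big)\pmod{p^m}\qquad\text{for all }T\in\mathbb T_n.$$
Take for $T$ the operators $1$, $p^{h'+1}\theta\delta$ and $p^{h'}\theta\delta$. We obtain
$$F\equiv\iota f\pmod{p^m},\qquad F':=p^{h'+1-m}\,\delta F\in\mathrm Q_n,\qquad F'\equiv g_\iota\pmod p.$$

Taylor's formula at $P$ now reads
$$F=F^P+p^{m-1-t}\sum_{j\ge1}p^{j-1}y^jF_j^P,\qquad F_j:=\frac{p^{j-1}}{12^j\,j!}\,\big(p^{R-2}\delta\big)^{j-1}F'.\tag{5.4}$$
By (5.1), every $F_j$ lies in $\mathrm Q_n$. So Lemma 5.1 bounds $d_{m-1}(F^P)$ and each $d_{m-1}(F_j^P)$ by $O(m^4)$.

The terms in (5.4) with $j>t+1$ vanish modulo $p^m$. For $2\le j\le t+1$, the rules (4.2) and (5.2) bound $d_{m-1}$ of the $j$-th term by
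$$j\,d_{t-j+1}(y)+O(m^4)\le j(p+1)p^{h'-j+1}+O(m^4)\le4p^{h'}+O(m^4).$$

In the term $j=1$ we write $y=p^tE_{p+1}^{p^{h'}}+y'$. By (5.2) we have $d_t(y')\le4p^{h'}$, so the contribution of $y'$ satisfies the same bound. Moreover, $F_1^P\equiv g_\iota/12\pmod p$. Altogether,
$$\iota f\equiv\tfrac1{12}\,p^{m-1}E_{p+1}^{p^{h'}}\,g_\iota+z_\iota\pmod{p^m},\qquad d_{m-1}(z_\iota)\le4p^{h'}+O(m^4).\tag{5.5}$$

The form $E_{p+1}^{p^{h'}}g_\iota$ has weight congruent to $k$ modulo $p-1$. Multiplication by $E$ does not change the expansion of the first term on the right of (5.5). We may therefore view that term, $\iota f$, and hence $z_\iota$ as modular forms modulo $p^m$ of one common weight. By Lemma 4.2, and by Lemma 5.1 applied to $F'$, there is a constant $C_1$ such that
$$\widetilde\omega(z_\iota)\le4p^{h'}+C_1m^4,\qquad\omega_p(g_\iota)\le C_1m^4.\tag{5.6}$$
Choose $C\ge C_1$ so large that $p^R\le Cm^4$ for all $m$.

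Suppose that $p^h\ge Cm^4$. Then $h'=h$, and
$$\widetilde\omega(z_\iota)\le5p^h<p^h(p+1).$$
If $g_\iota\ne0$, then (1.1), (1.2) and (5.5) give
$$\widetilde\omega(\iota f)=p^h(p+1)+\omega_p(g_\iota).$$
If $g_\iota=0$, they give $\widetilde\omega(\iota f)<p^h(p+1)$. Some $g_\iota$ is nonzero, because $s_h(\rho)\ne0$ and $a(1)=1$. Part (1) now follows from (5.3).

Suppose that $p^h<Cm^4$. Then $p^{h'}\le Cm^4$. By (5.3), (5.5) and (5.6),
$$\widetilde\omega(f)\le(p+1)p^{h'}+C_1m^4\le(p+2)Cm^4.\qquad∎$$

*Proof of Theorem A.* Choose $C\ge p^{12}$ in Theorem 5.2, and take $A=\mathcal O/p^m$. In the first case, $s_h(\rho)$ is a unit times $p^{m-1}$. Hence
$$\widetilde\omega_{p^m}(f)=p^h(p+1)+\omega_p(\theta^{-1}f).$$
The reduction of $\theta^{-1}f$ is a depleted eigenform with representation $\bar\rho\otimes\chi^{-1}$. By Lemma 1.2, the right side is $\kappa(\rho)$.

In the second case, Theorem 5.2 gives the bound for $\widetilde\omega_{p^m}(f)$. The bound for $\kappa(\rho)$ follows from $k^*(\bar\rho\otimes\chi^{-1})\le p^2+p\le C$. ∎

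*Proof of Corollary B.* The representation of an eigenform of weight $k$ has determinant $\chi^{k-1}$ on the inertia group at $p$. This character determines $k$ modulo $p^{m-1}(p-1)$. Let $f$ be any depleted eigenform of level $N$ with representation $\rho$. Since $k\ge(p+2)Cm^4$, Theorem A shows that $k\ge\widetilde\omega_{p^m}(f)$ if and only if $k\ge\kappa(\rho)$. Together with (0.1), this proves (1).

For (2), lift the given eigenform to a form $g\in\mathrm M_k$. The reduction of $g^{[p]}$ modulo $p^m$ is a depleted eigenform with representation $\rho$. By Lemma 1.1(4), only the terms with $j\le(p+1)m$ in its expansion (1.3) survive modulo $p^m$. Hence
$$\widetilde\omega_{p^m}(g^{[p]})\le k+(p^2-1)m.$$
In the first case of Theorem A, the left side is $\kappa(\rho)$. In the second case we already have $\kappa(\rho)\le k$. ∎

*Proof of Corollary C.* For $i>m$, the form $\theta^if$ is a depleted eigenform with representation $\rho\otimes\chi^i$. Its weight is congruent to $k+2i$ modulo $p^{m-1}(p-1)$. If $p^{h_i}\ge Cm^4$, then (0.2), Theorem A and Lemma 1.2 show that its factor filtration is (0.3). Its weight filtration follows from (0.1).

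Otherwise, both the factor filtration and (0.3) lie between $0$ and $(p+2)Cm^4$. They give the same value in (0.1) unless the least non-negative residue of $k+2i$ modulo $p^{m-1}(p-1)$ is less than $(p+2)Cm^4$. Each residue occurs at most twice in a period, so this excludes $O(m^4)$ indices. ∎

## References

[1] S. Ahlgren, M. Raum, and O. K. Richter. Theta cycles of modular forms modulo $p^2$. arXiv:2604.06049.

[2] L. Berger and P. Colmez. Familles de représentations de de Rham et monodromie $p$-adique. *Astérisque* 319 (2008).

[3] H. Carayol. Formes modulaires et représentations galoisiennes à valeurs dans un anneau local complet. *Contemp. Math.* 165 (1994).

[4] X. Caruso and T. Liu. Some bounds for ramification of $p^n$-torsion semi-stable representations. *J. Algebra* 325 (2011).

[5] I. Chen and I. Kiming. On the theta operator for modular forms modulo prime powers. *Mathematika* 62 (2016).

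[6] I. Chen, I. Kiming, and G. Wiese. On modular Galois representations modulo prime powers. *Int. J. Number Theory* 9 (2013).

[7] F. Cherbonnier and P. Colmez. Représentations $p$-adiques surconvergentes. *Invent. Math.* 133 (1998).

[8] C. Davis, A. Langer, and T. Zink. Overconvergent Witt vectors. *J. Reine Angew. Math.* 668 (2012).

[9] G. Dospinescu, V. Paškūnas, and B. Schraen. Infinitesimal characters in arithmetic families of automorphic forms. arXiv:2012.01041.

[10] B. Edixhoven. The weight in Serre's conjectures on modular forms. *Invent. Math.* 109 (1992).

[11] M. Emerton. Local-global compatibility in the $p$-adic Langlands programme for $\mathrm{GL}_2/\mathbb Q$. Preprint (2011).

[12] S. Howe. Overconvergent modular forms are highest-weight vectors in the Hodge–Tate weight zero part of completed cohomology. *Forum Math. Sigma* 9 (2021).

[13] N. Jochnowitz. Congruences between systems of eigenvalues of modular forms. *Trans. Amer. Math. Soc.* 270 (1982).

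[14] N. M. Katz. $p$-adic properties of modular schemes and modular forms. *Lecture Notes in Math.* 350 (1973).

[15] N. M. Katz. Higher congruences between modular forms. *Ann. of Math.* 101 (1975).

[16] J. Kim and Y. Lee. The theta cycles for modular forms modulo prime powers. *Forum Math.* 35 (2023).

[17] I. Kiming, N. Rustom, and G. Wiese. On certain finiteness questions in the arithmetic of modular forms. *J. Lond. Math. Soc.* 94 (2016).

[18] M. Lazard. Groupes analytiques $p$-adiques. *Publ. Math. IHÉS* 26 (1965).

[19] B. Mazur, W. Stein, and J. Tate. Computation of $p$-adic heights and log convergence. *Doc. Math.*, Extra Volume (2006).

[20] L. Pan. On locally analytic vectors of the completed cohomology of modular curves. *Forum Math. Pi* 10 (2022).

[21] L. Pan. A note on some $p$-adic analytic Hecke actions. arXiv:2012.11845.

[22] V. Paškūnas and S.-N. Tung. Finiteness properties of the category of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$. *Forum Math. Sigma* 9 (2021).

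[23] S. Sen. Continuous cohomology and $p$-adic Galois representations. *Invent. Math.* 62 (1980).

[24] J.-P. Serre. Formes modulaires et fonctions zêta $p$-adiques. *Lecture Notes in Math.* 350 (1973).

[25] J.-P. Serre. Sur les représentations modulaires de degré 2 de $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. *Duke Math. J.* 54 (1987).

[26] P. Tsaknias and G. Wiese. Topics on modular Galois representations modulo prime powers. arXiv:1612.05017.
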